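# Ion Diffusion in Polymer Hosts: Dynamic Percolation with Rigorous Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion coefficient of an ion in a rearranging lattice host is proved to lie between two values of dynamic bond percolation (DBP) theory. Both follow from separate runs with a frozen host and with a fixed ion, and DBP theory is the first term of an exact, convergent series. For the hard-core lattice gas we obtain closed-form bounds on the tracer correlation factor. They exclude the dynamic pair approximation and, for equal hopping rates, differ by less than 0.75% at all concentrations.

## 1 Introduction

In a polymer electrolyte, such as a lithium salt in polyethylene oxide, the paths available to an ion are continually opened and closed by the chains. A theory of the conductivity must therefore treat two coupled motions, often on very different time scales. Simulating both together is expensive, and one would like to compute them separately.

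DBP theory does so by replacing the host dynamics with global renewals of a frozen network [1]. Dürr, Dieterich and Nitzan [2] took the renewal statistics from the occupation of a site next to a fixed ion, and found good agreement with full simulations of athermal chains. Their mapping has no error estimate, however. For the dense lattice gas it gives a correlation factor of 0.6802 [3], whereas the exact value is 0.6531. Later renewal models [4,5] add chemical detail but remain approximate. The same is true of the dynamic pair approximation for the lattice gas [6], its refinements [7] and a more recent interpolation [8].

On the rigorous side, there is a variational formula for the tracer diffusion coefficient [9]. For the lattice gas this coefficient is known to be smooth in the concentration and to be the limit of finite-size approximations [10], which have been studied numerically [11]. A complementary principle gives lower bounds for collective diffusion [12]. For independently renewed bonds in high dimensions, the diffusivity is known up to constant factors [13].

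In this communication we show that a different host correlation function turns the DBP mapping into a two-sided bound, valid for any chain length, concentration and mobility ratio. We also give all corrections to it. For the lattice gas we derive explicit bounds beyond the pair approximation, and prove that higher cluster approximations converge geometrically. All results are analytical.

## 2 Hard-core lattice gas

We develop the method for point particles on the simple cubic lattice. The lattice constant and the ion's hopping rate per bond are set to unity, so that its attempt frequency is $\omega_0=6$. Host particles hop with rate $\gamma>0$ per bond.

Let $n$ be the host configuration seen from the ion, $S$ the six neighbours of the origin, and $\tau_e n$ the configuration after the ion has hopped by $e\in S$. Motion in the frozen host is generated by $-T$, where

$$(T\varphi)(n)=-\sum_{e\in S}(1-n_e)\,[\varphi(\tau_e n)-\varphi(n)].\tag{1}$$

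Motion of the host around a fixed ion is generated by $-\gamma H$. By detailed balance, $T$ and $H$ are symmetric and non-negative in the equilibrium scalar product $\langle\varphi,\varphi'\rangle=\langle\varphi\varphi'\rangle$. Since the ion's total hopping rate is at most 6, we have $T\le12$.

Put $q=\langle1-n_e\rangle$, $\ell(e)=e\cdot e_1$ and $K=z+\gamma H$, and let $v=n_{-e_1}-n_{e_1}$ be the local drift. The diffusivity at Laplace frequency $z$ is [9]

$$D(z)=\frac{z^2}{6}\int_0^\infty dt\,e^{-zt}\langle r^2(t)\rangle=q-\langle v,(T+K)^{-1}v\rangle=\inf_\varphi F[\varphi],\tag{2}$$

$$\begin{aligned}F[\varphi]&=\tfrac12\sum_e\big\langle(1-n_e)[\ell(e)+\varphi(\tau_en)-\varphi(n)]^2\big\rangle+\langle\varphi,K\varphi\rangle\\&=q-2\langle v,\varphi\rangle+\langle\varphi,(T+K)\varphi\rangle .\end{aligned}\tag{3}$$

On the infinite lattice, $D=D(0)$ is the infimum over functions of finitely many sites.

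The frozen network has the diffusivity $D_0(s)=q-\langle v,\varphi_s\rangle$, where $\varphi_s=(s+T)^{-1}v$. Here $\varphi_s(n)$ is the mean displacement along $e_1$ in the frozen configuration $n$, after an exponentially distributed time of mean $1/s$. The function $D_0$ is non-negative, increasing and concave, with $D_0'(s)=\langle\varphi_s^2\rangle\le D_0(s)/s$.

**Renewal rates.** Consider first a periodic box. Only functions odd under $x_1\to-x_1$ enter (2). We assume that on these functions the spectrum of $K$ lies in $[k_1,k_2]$ with $k_1>0$. This always holds for $z>0$. It holds for $z=0$ if the host is ergodic around a fixed ion.

For an odd trial function $\varphi$ with residual $\zeta=v-(T+K)\varphi$, completing the square gives $D(z)=F[\varphi]-\langle\zeta,(T+K)^{-1}\zeta\rangle$. Since $0\le T\le12$, we obtain an estimate of Prager–Synge type [14],

$$F[\varphi]-\langle\zeta,K^{-1}\zeta\rangle\le D(z)\le F[\varphi]-\langle\zeta,(K+12)^{-1}\zeta\rangle .\tag{4}$$

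Now choose $\varphi=\varphi_s$. (For finite clusters, its limit $s\to0$ is the cluster barycentre used as a trial function in [13].) Then $\zeta=(s-K)\varphi_s$ and $F[\varphi_s]=D_0(s)-\langle\varphi_s,\zeta\rangle$. The host dynamics therefore enters only through

$$\Phi_s(t)=\frac{\langle\varphi_s(n(t))\,\varphi_s(n(0))\rangle_{\text{fixed ion}}}{\langle\varphi_s^2\rangle}\tag{5}$$

and its Laplace transform $\tilde\Phi_s$. We use the identity $(s-K)+(s-K)^2(K+p)^{-1}=(s+p)[(s+p)(K+p)^{-1}-1]$. The two sides of (4) become

$$D_0(s)+(s+p)D_0'(s)\,\big[1-(s+p)\tilde\Phi_s(z+p)\big],\tag{6}$$

with $p=0$ for the lower bound and $p=12$ for the upper bound.

The square bracket is continuous in $s$, non-negative at $k_1$ and non-positive at $k_2$. It thus has a zero in between, and we arrive at our first result:

$$\boxed{\begin{gathered}D_0(s_-)\le D(z)\le D_0(s_+),\\ s_-\tilde\Phi_{s_-}(z)=1,\qquad(s_++12)\,\tilde\Phi_{s_+}(z+12)=1 .\end{gathered}}\tag{7}$$

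For global renewals at rate $\lambda$ one has $\Phi_s=e^{-\lambda t}$. Both bounds then reduce to the DBP formula $D_0(z+\lambda)$ of [1].

As a test, take a single vacancy and $z=0$. On odd functions $T$ is then twice the projector onto $v$, so $\varphi_s=v/(s+2)$ and $D_0(s)=qs/(s+2)$. The condition for $s_-$ states that $TK^{-1}\zeta=0$. Hence $(T+K)^{-1}\zeta=K^{-1}\zeta$, and the lower bound is *exact*. In the limit of a large box $s_-=\gamma/\alpha$, with $\alpha=0.265569$ as computed below. For $\gamma=1$ this is $0.628\,\omega_0$, which accounts for the rate of about $0.62\,\omega_0$ obtained by fitting in [3].

**Correlation factor.** We turn to the infinite lattice at concentration $0<c<1$, where $q=1-c$, and to the correlation factor $f=D/q$. Define

$$f[\theta]=\Big(1+\frac{2\alpha c}{\gamma+(1-c)\,\theta}\Big)^{-1}.\tag{8}$$

The pair approximation [6] is $f[1]$. For $\gamma=1$ this is Eq. (1) of [2], in which $3-2c$ should read $3c-2$. Our second result is that, for all $c$ and $\gamma$,

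$$\boxed{\begin{gathered}f[\theta_-]\le f\le f[\theta_+],\\ \theta_-=\frac{2\gamma}{2\gamma+c},\qquad\theta_+=1-\frac{38\,c}{89-45c+146\gamma}.\end{gathered}}\tag{9}$$

Further, let $f_m$ be the infimum of $F/q$ over polynomials of degree at most $m$ in the occupation numbers. Then $f_1=f[1]$, and

$$\frac{f_m}{1+\mu\kappa^m}\le f\le f_m,\qquad\mu=\frac{2gc}{\gamma},\qquad\kappa=\frac{\sqrt{1+\mu}-1}{\sqrt{1+\mu}+1},\tag{10}$$

with $g=0.516386$. For $\gamma=1$ one has $\kappa<0.176$ at every concentration. The rest of this section proves (9) and (10).

**Cluster representation.** As in [10], write $\varphi=\sum_A\psi(A)\prod_{x\in A}(n_x-c)$, where $A$ runs over finite sets of sites other than the origin. Let $\psi_k$ be the part with $|A|=k$. The products are orthogonal, with squared norm $\chi^{|A|}$, where $\chi=cq$.

Let $E(\psi)$ be the sum of $[\psi(A)-\psi(A')]^2$ over unordered pairs $A,A'$ related by one nearest-neighbour hop. Then $\langle\varphi,H\varphi\rangle=\sum_k\chi^kE(\psi_k)$. For $e\in S$ and $e\notin A$, define

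$$\begin{aligned}\sigma\psi(e,A)&=\psi(A-e)-\psi(A),\\ \delta\psi(e,A)&=\psi\big((A-e)\cup\{-e\}\big)-\psi\big(A\cup\{e\}\big),\end{aligned}$$

where $A-e$ is the translated set. For such functions we use the scalar product $(J,J')=\frac12\sum_{e,A}JJ'$.

A hop by $e$ requires $n_e=0$ and leaves the site $-e$ empty. These sites therefore contribute factors $-c$ to the products, and (3) becomes

$$\frac Fq=\sum_{k\ge0}F_k,\qquad F_k=\chi^k\big[\|J_k\|^2+\gamma cE(\psi_{k+1})\big],\tag{11}$$

with $J_0=\ell-c\,\delta\psi_1$ and $J_k=\sigma\psi_k-c\,\delta\psi_{k+1}$ for $k\ge1$.

**Elimination of the distant sites.** The lattice Green function is $(R_\infty-R_x)/2$, where $R_x$ is the resistance between $0$ and $x$ in a network of unit resistors. The values needed are [15] $R_{100}=1/3$ and

$$R_{110}=0.395079,\quad R_{200}=0.419683,\quad R_{210}=0.433599,\quad R_\infty=0.505462 .$$

Restricted to $S$, the Green function has three eigenvalues. They are $R_{200}/2$ on vectors antisymmetric under $e\to-e$, $R_{110}-R_{200}/2$ on symmetric vectors of zero sum, and $3R_\infty-1$ on constants.

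A source of zero sum with eigenvalue $\lambda$ leaves the origin at potential zero, so a fraction $\lambda$ of it flows through the bonds to the origin. Removing these bonds turns $\lambda$ into $\lambda/(1-\lambda)$. A constant source sends no current through them. With the origin removed, the three eigenvalues are thus

$$\alpha=0.265569,\qquad\beta=0.227351,\qquad g=0.516386 .$$

To carry this over to many particles we use the octopus inequality [16, Theorem 2.3]. Consider symmetric exclusion on a finite network with bond rates $b_{xy}$. Delete the bonds at a site $x$, and add $b_{xy}b_{xy'}/\sum_{x'}b_{xx'}$ to the rate between each two of its neighbours $y,y'$. The inequality states that this does not increase the Dirichlet form of any function. Its repeated application follows [17].

For finitely supported $\psi$, take a large box and merge its exterior into one vertex, setting $\psi(A)=0$ if $A$ contains that vertex. Eliminate all other sites outside $S$ and let the box grow. This gives $E(\psi)\ge E_S(\psi)$.

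In the form $E_S$, points of $A$ outside $S$ are immobile. Points in $S$ hop with exclusion, at rate $b_1$ between perpendicular sites and $b_2$ between opposite sites, and are absorbed at rate $b_0$. The elimination preserves the one-particle Green function on $S$, so $b_0=1/g$ and $b_0+4b_1+2b_2=1/\alpha$. The absorption term alone yields a bound that is uniform in $k$ (compare [18]):

$$\|\delta\psi_k\|^2\le2\sum_{e\in S}\sum_{A\ni e}\psi_k(A)^2\le2g\,E(\psi_k).\tag{12}$$

**Lower bound.** Introduce the dipole potential $u(x)=(R_{x+e_1}-R_{x-e_1})/R_{200}$. It is square summable, harmonic away from $\pm e_1$, non-negative for $x_1\ge0$, and equal to $\ell$ on $S$. With the origin removed, its sources at $\pm e_1$ are $\pm1/\alpha$, so $E_u:=E(u)=2/\alpha$. Its values $u_{110}=0.23891$ and $u_{200}=0.27887$ enter through

$$\nu=4u_{110}+u_{200}=5-1/\alpha,\qquad Q=16u_{110}^2+2u_{200}^2=1.0688 .$$

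Writing $\sum'$ for the sum over ordered pairs $e\ne x$ in $S$, we have

$$\begin{gathered}{\sum}'u(x-e)^2=Q,\qquad{\sum}'u(x)u(x-e)=2\nu,\\{\sum}'u(x)^2=10,\qquad{\sum}'u(e)u(x)=-2 .\end{gathered}\tag{13}$$

Let $\rho=\sigma u$, that is, $\rho(e,y)=u(y-e)-u(y)$. Then $\|\rho\|^2=E_u$. The terms of $\sum\rho^2$ with $y\in S$ add up to $N=Q-4\nu+10$, and those with $y\notin S$ to $2E_u-N=10-Q$.

Define the pair function $w\{x,y\}=\rho(x,y)+\rho(y,x)$, with $\rho(x,\cdot)=0$ for $x\notin S$. Since $\rho(-e,y-e)=-\rho(e,y)$, we have $(\rho,\delta\psi_2)=-\sum_Aw(A)\psi_2(A)$. We estimate this sum by the Schwarz inequality for $E_S$, which decouples into two kinds of blocks.

(a) For pairs within $S$, $w\{e,x\}=-u(e)-u(x)$. This equals $\mp1$ on the eight pairs $\{\pm e_1,e_\perp\}$ with $e_\perp\perp e_1$, and vanishes otherwise. It is an eigenfunction of the block, with eigenvalue $2b_0+4b_1+2b_2=1/\alpha+1/g$.

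(b) For fixed $y\notin S$, the vector $\rho(\cdot,y)$ has zero sum, because $u$ is harmonic at $y$. Its antisymmetric part is weighted by $\alpha$ and its symmetric part by $\beta$. At each of the eight sites $y=\pm e_1+e_\perp$, two components of the symmetric part have modulus at least $(1-2u_{110})/2>1/4$. The symmetric parts therefore have total squared norm above 1.

Together these give $(\rho,\delta\psi_2)^2\le M\,E(\psi_2)$, with

$$M=\frac{8}{1/\alpha+1/g}+\alpha(10-Q)-(\alpha-\beta)<3.74<\tfrac12E_u .\tag{14}$$

For arbitrary $\psi$ put $a=[\psi_1(-e_1)-\psi_1(e_1)]/2$. Then $\|J_0\|^2\ge(1-2ca)^2$. Summation by parts gives $(\rho,\sigma\psi_1)=-aE_u$, and hence $E(\psi_1)=\|\sigma\psi_1\|^2\ge a^2E_u$. Inserting $\sigma\psi_1=J_1+c\,\delta\psi_2$ and using (14), we also find

$$a^2E_u\le\Big(\|J_1\|+c\sqrt{E(\psi_2)/2}\Big)^2\le\Big(1+\frac c{2\gamma}\Big)\frac{F_1}{\chi}.$$

Consequently

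$$F/q\ge F_0+F_1\ge(1-2ca)^2+ca^2E_u(\gamma+q\theta_-).\tag{15}$$

The minimum over $a$ is $f[\theta_-]$, which proves the lower bound. If $\psi_2=0$, the same argument gives $f[1]$, and this value is attained by $\psi_1=-au$. Thus $f_1=f[1]$.

**Upper bound.** Take $\psi_1=-au$ and $\psi_2=a\xi w$, with no higher terms. These are admissible, since at fixed degree (11) is continuous on square-summable functions. Then $F/q$ equals the right side of (15), with $\theta_-$ replaced by

$$1-\frac c{E_u}\big[2\xi X-\xi^2(cY+qZ+\gamma W)\big].\tag{16}$$

Here $X=\sum w^2=18-Q$, $Y=\|\delta w\|^2$, $Z=\|\sigma w\|^2$ and $W=E(w)$.

To find $Y$, note that $\delta w(e,y)=-2\rho(e,y)$ unless $y$ or $y-e$ lies in $S$. These two cases contribute equally, and in the first $\delta w=-\rho-w$. Therefore

$$Y=4(E_u-N)+{\sum}'(\rho+w)^2=4E_u-3N+32<44 .$$

For $Z$ we count shifts. A pair within $S$ has four allowed shifts, all leading to pairs that do not meet $S$. A pair with one point in $S$ has five. At most two of these lead to pairs meeting $S$, and at most one does if its points are adjacent. The adjacent pairs carry $\sum w^2=N$. Applying $(w-w')^2\le2w^2+2w'^2$ when both pairs meet $S$, we get

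$$Z\le32+7(10-Q)-N<89 .$$

For $W$, let $L$ be the operator of the form $E$. For $e\ne x$ in $S$, harmonicity of $u$ gives

$$P(e,x):=\sum_{y\sim x,\;y\ne0}\rho(e,y)=6u(x-e)+u(e)-\nu u(x),$$

where $\sim$ denotes nearest neighbours. Summing over the hops of both points, we obtain, for $x\in S$ and $y\notin S$,

$$\begin{aligned}Lw\{e,x\}&=10w\{e,x\}-P(e,x)-P(x,e)=(11-\nu)\,w\{e,x\},\\ Lw\{e,y\}&=5\rho(e,y)+\mathbf 1_{y\sim e}\big[(6-\nu)u(y-e)-u(e)-2\rho(e,y)\big]-\sum_{x\in S\setminus\{e\},\;x\sim y}\rho(x,e).\end{aligned}$$

By (13), $\sum'\rho(x,e)P(e,x)=2\nu^2+12\nu-6Q-10$. Multiplying by $w$ and summing gives

$$\begin{aligned}W&=8(11-\nu)+5(10-Q)+(6-\nu)(10-2\nu)-(2-2\nu)-2N-{\sum}'\rho(x,e)P(e,x)\\&=186-32\nu-Q<146 .\end{aligned}$$

Finally, $X^2/E_u>38$. The minimum of (16) over $\xi$ is thus below $\theta_+$, which completes the proof of (9).

**Convergence.** To prove (10) we use an energy-decay argument of Saint-Venant type [19], with the degree $k$ in place of a distance. Let $\psi$ minimize (11) among functions of a fixed finite set of sites. Write $F_k=j_k^2+h_k^2$, where $j_k^2=\chi^k\|J_k\|^2$, and put $U_k=\sum_{i\ge k}F_i$. By (12), $\chi^kc^2\|\delta\psi_{k+1}\|^2\le\mu h_k^2$.

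Stationarity under a common rescaling of all $\psi_i$ with $i>k$ gives $U_{k+1}+h_k^2=\chi^kc\,(J_k,\delta\psi_{k+1})$. Hence

$$U_{k+1}\le\sqrt\mu\,j_kh_k-h_k^2\le\tfrac12\big(\sqrt{1+\mu}-1\big)(j_k^2+h_k^2).$$

Since $j_k^2+h_k^2=U_k-U_{k+1}$, this means $U_{k+1}\le\kappa U_k$.

Discarding all $\psi_i$ with $i>m$ replaces $U_m$ by $\chi^m\|\sigma\psi_m\|^2\le(j_m+\sqrt\mu\,h_m)^2\le(1+\mu)U_m$. Therefore $f_m\le(1+\mu\kappa^m)U_0$. As the set of sites grows, $U_0\to f$, and (10) follows.

**Equal hopping rates.** For $\gamma=1$ the relative width of (9) is

$$\frac{f[\theta_+]}{f[\theta_-]}-1=\frac{2\alpha c^2(1-c)(159-83c)}{(4-c)\,[(235-45c)(1+2\alpha c)+(1-c)(235-83c)]}.$$

On $[0,1]$ the denominator is at least $1880-1426c+416c^2$, which exceeds $10.5\,(159-83c)$. Since $c^2(1-c)\le4/27$, the width is below 0.75%. The mean of the two bounds thus gives $f$ to within 0.38% at every concentration.

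*Table 1. Correlation factor for $\gamma=1$, with bounds rounded outwards. The elementary bound $f[0]$ results from keeping only $F_0$ in (15).*

| $c$ | $f[0]$ | lower bound (9) | upper bound (9) | interpolation [8] | pair approximation [6] |
|---|---|---|---|---|---|
| 0.25 | 0.8827 | 0.9262 | 0.9283 | 0.9285 | 0.9295 |
| 0.50 | 0.7901 | 0.8405 | 0.8457 | 0.8469 | 0.8496 |
| 0.75 | 0.7151 | 0.7479 | 0.7531 | 0.7551 | 0.7583 |
| 0.90 | 0.6765 | 0.6909 | 0.6937 | 0.6951 | 0.6971 |

Both earlier formulas lie above the allowed interval at each of these concentrations. At $c=0.75$ the pair approximation, which served as a reference in [2,3], is too large by at least 0.7%.

## 3 Results for athermal chains and conclusion

The derivation of (4)–(7) used only detailed balance, cubic symmetry and the bound on $T$. It therefore applies unchanged to chains of any length in a periodic box, for instance with the end-bond, kink and crankshaft moves of [2,3]. The configuration $n$ now includes the connectivity, and any further ions count as part of the host.

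The input to (7) comes from the same two kinds of runs as in [2]. Walks in frozen networks give $D_0(s)$, and a run of the chains around a fixed ion gives snapshots $n(t)$. From two snapshots one launches independent frozen-network walks, with exponentially distributed durations of mean $1/s$. The product of their displacements along $e_1$ is an unbiased estimate of the numerator in (5). As $\Phi_s$ depends on $\gamma$ only through $\gamma t$, one host run serves for all mobility ratios.

At $z=0$ the bounds remain informative for both fast and slow hosts. For a fast host, with $s$ proportional to $\gamma$, the width of (4) is at most $12\langle(K^{-1}\zeta)^2\rangle=O(\gamma^{-2})$. The leading correlation effect, of order $1/\gamma$, is thus obtained exactly. For a slow host, concavity gives $D_0(s_+)/D_0(s_-)\le s_+/s_-\le k_2/k_1$, and the last ratio does not depend on $\gamma$.

The remaining gap can be closed without running the coupled dynamics. We use the splitting known from alternating-direction methods and from the theory of composites [20]. Let

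$$C_T=\frac{s-T}{s+T},\qquad C_K=\frac{s-K}{s+K}.$$

Then $\|C_T\|\le1$, and $\eta:=\|C_K\|<1$ on odd functions. Multiplying out shows that $2s(T+K)=(s+K)(1-C_KC_T)(s+T)$. Applying the inverse to $\zeta=(s-K)\varphi_s$, we obtain

$$(T+K)^{-1}v=\varphi_s+2s(s+T)^{-1}\sum_{i\ge0}(C_KC_T)^iC_K\varphi_s .\tag{17}$$

With (2), this gives the exact series

$$\boxed{D(z)=D_0(s)-2s\sum_{i\ge0}\big\langle\varphi_s,(C_KC_T)^iC_K\varphi_s\big\rangle .}\tag{18}$$

Its leading term is DBP theory. Each factor $C_T$ or $C_K$ is twice the average over a frozen-host or fixed-ion run of exponential duration, minus the identity. The error after $m$ terms of the sum is at most

$$2D_0(s)\,\frac{\eta^{m+1}}{1-\eta}.\tag{19}$$

For $z=0$ and $s=\sqrt{k_1k_2}$, the factor $\eta=(\sqrt{k_2}-\sqrt{k_1})/(\sqrt{k_2}+\sqrt{k_1})$ is independent of $\gamma$. Also $D\ge D_0(k_1)\ge D_0(s)\sqrt{k_1/k_2}$. The number of terms needed for a given relative accuracy is therefore bounded independently of the separation of time scales. Inserting the partial sums of (17) into (4) gives two-sided bounds that converge to $D(z)$ and require no knowledge of $k_1$ or $k_2$.

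Two limitations should be noted. First, $\eta$ approaches unity in large boxes, so that (19) weakens, while (7) remains valid. Second, local chain moves need not be ergodic [21]. If $\Phi_s$ then fails to decay to zero, the lower bound is useful only for $z>0$, that is, for finite observation times.

In conclusion, the DBP mapping becomes a controlled method once the renewal rate is taken from the autocorrelation of the frozen-network displacement. For the lattice gas, (9) and (10) determine the correlation factor with a guaranteed accuracy. The numerical width of (7) for particular chain models, and the cost of sampling it, remain to be determined by simulation.
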